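\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A short proof of Mehidi's theorem on\\ Lorentzian tori without conjugate points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Mehidi's sufficient condition for a Lorentzian torus with a Killing field to have no conjugate points. Along each non-null geodesic we write down a solution of the Jacobi equation that never vanishes. The same argument allows the reflection symmetry assumed in the theorem to be replaced by a condition on the null orbits of the Killing field which is known to be necessary.
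\end{abstract}

\section{Introduction}

A Riemannian torus without conjugate points is flat, by theorems of E.~Hopf \cite{H} for surfaces and of Burago and Ivanov \cite{BI} in general. Bavard and Mounoud \cite{BM1} discovered that the Clifton--Pohl torus is a counterexample to the Lorentzian analogue, and Mounoud \cite{Mo1} deformed it projectively into a two-parameter family of counterexamples. Mehidi \cite{Me} then found an infinite-dimensional family; the conformal classes of such tori are studied in \cite{Mo2}. Our purpose is to give a short proof of her theorem.

Let $T$ be a smooth Lorentzian $2$-torus with a non-trivial Killing field $K$. Flat metrics have no conjugate points, so we assume throughout that $T$ is not flat. The flow of $K$ is then a free circle action (\cite[Th\'eor\`eme 3.25 and its proof]{BM2}; see also \cite{S}). This fact is part of the setting of the theorem, and it is the only result on Lorentzian tori that our proof quotes.

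We also write $K$ for the lift of the field to the universal cover $\widetilde T$. A \emph{band} is a component of $\{\langle K,K\rangle\neq0\}$ in $\widetilde T$. An orbit of $K$ is \emph{critical} if the differential of $\langle K,K\rangle$ vanishes on it.

\begin{theorem}[Mehidi, {\cite[Theorem 1.1]{Me}}]\label{main}
The torus $T$ has no conjugate points as soon as the following hold in $\widetilde T$:
\begin{enumerate}
\item[(i)] every null orbit of $K$ is incomplete as a geodesic;
\item[(ii)] every band contains exactly one critical orbit;
\item[(iii)] the curvature, as a function on the line of orbits, is monotone from each critical orbit to the next;
\item[(iv)] every critical orbit is the axis of an isometric reflection of $\widetilde T$;
\item[(v)] the closure of every band is a Reeb component of the foliation $K^\perp$.
\end{enumerate}
\end{theorem}

The line of orbits carries a natural coordinate $x$, recalled in Section~\ref{geom}, in which $\langle K,K\rangle=f(x)$ for a smooth periodic function $f$. We deduce Theorem~\ref{main} from a statement about $f$ which requires no symmetry.

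\begin{theorem}\label{general}
The torus $T$ has no conjugate points if it satisfies (v) and
\begin{enumerate}
\item[(H1)] $f$ has zeros, all simple, with exactly one critical point between two consecutive ones;
\item[(H2)] $f'f'''\le0$;
\item[(H3)] $f'(a)+f'(b)=0$ for any two consecutive zeros $a,b$ of $f$.
\end{enumerate}
\end{theorem}

\begin{remark}
Mehidi showed that (H3) is necessary for the absence of conjugate points when the zeros of $f$ are simple \cite[Theorem 1.3 and \S4.2]{Me}. So (H3) is the weakest possible substitute for (iv). That result, like the completeness and stability theorems of \cite{Me}, is neither used nor reproved here.
\end{remark}

\paragraph{Strategy of the proof.}
The proof in \cite{Me} takes place in the maximal extension of $\widetilde T$ built in \cite{BM2}. This extension is shown to be geodesically complete, and its reflections make the Jacobi equation periodic along the relevant geodesics. The question becomes that of the least distance between two zeros of a solution, which is settled by adapting a lemma from the literature on oscillation and eigenvalue problems.

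We need none of these steps, and we stay in $\widetilde T$. Along a unit spacelike geodesic, $x$ moves as a particle in the potential $f/2$, and the Jacobi equation is the linearized equation of motion. One solution is $\dot x$. When the particle turns back, we use instead
\[
u=G(x)+\dot x\int\bigl(1-G'(x)\bigr)\,dt,\qquad G=\frac{2\,(f-f(c))}{f'},
\]
where $c$ is the bottom of the potential well. Condition (H2) gives $G'\ge1$, and (v) lets the particle meet the zeros of $f$ at most once. Thanks to (H3), the constant of integration can then be chosen so that $u>0$.

The coordinate $x$, the equations of motion and the solution $\dot x$ come from \cite{BM1,BM2,Me}, and the confinement of geodesics by Reeb components is already used in \cite{Me}; we include the short proofs. The integrand $G'-1$ and the study of its sign are classical in the theory of the period of a nonlinear oscillator, for which see Chow and Wang \cite{CW} and the earlier work cited there. What we add is the use of this device to produce a positive Jacobi field.

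Section~\ref{geom} expresses the geometry in terms of $x$ and $f$. Section~\ref{ode}, which involves only differential equations, constructs the positive solution. Section~\ref{concl} concludes and gives examples.

\section{Geometry of Lorentzian tori with a Killing field}\label{geom}

\subsection{The transverse coordinate}

The free circle action provides coordinates $(y,\theta)$ on $\widetilde T=\R^2$ in which $K=\partial_y$ and the coefficients of the metric are periodic functions of $\theta$. The area form is $\nu=\rho(\theta)\,dy\wedge d\theta$, with $\rho$ nowhere zero. Define $x$, up to a constant, by
\[
dx=\nu(K,\cdot)=\rho(\theta)\,d\theta .
\]
The level sets of $x$ are the orbits of $K$, and $\langle K,K\rangle=f(x)$ with $f:\R\to\R$ smooth and periodic.

Let $\gamma$ be a unit spacelike geodesic of $\widetilde T$, with unit normal $N$. The field $uN$ is a Jacobi field if and only if $\ddot u+\kappa u=0$, where $\kappa$ is the curvature. Since $K$ is a Killing field, $C=\langle K,\dot\gamma\rangle$ is constant. We write $x(t)$ for $x(\gamma(t))$.

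\begin{lemma}\label{motion}
The curvature of $\widetilde T$ is $\kappa=f''(x)/2$. Along $\gamma$ we have
\begin{equation}\label{newton}
\dot x^2=C^2-f(x),\qquad \ddot x=-\tfrac12f'(x),
\end{equation}
and $\dot x$ is a solution of the Jacobi equation
\begin{equation}\label{jacobi}
\ddot u+\tfrac12f''(x(t))\,u=0 .
\end{equation}
\end{lemma}

\begin{proof}
In a Lorentzian plane, $\nu(v,w)^2=\langle v,w\rangle^2-\langle v,v\rangle\langle w,w\rangle$. Taking $v=K$ and $w=\dot\gamma$ gives the first equation of \eqref{newton}. Differentiating it gives the second where $\dot x\ne0$. Both sides of the second equation are continuous functions of the unit vector $\dot\gamma(t)$, and the unit vectors outside $\ker dx$ are dense, so it always holds. Differentiating once more shows that $\dot x$ solves \eqref{jacobi}.

Up to sign, $\dot x=\nu(K,\dot\gamma)$ is the normal component of the Jacobi field $K$, so it also solves $\ddot u+\kappa u=0$. Through any point there is a spacelike geodesic with $\dot x\ne0$ at that point. Hence $\kappa=f''(x)/2$.
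\end{proof}

\subsection{Consequences of the hypotheses}

\begin{lemma}\label{translate}
Conditions (i)--(iv) imply (H1)--(H3).
\end{lemma}

\begin{proof}
If $f$ had no zero, $\widetilde T$ would be a single band with infinitely many critical orbits, contrary to (ii). Since $\nabla_KK=-\frac12\operatorname{grad}\langle K,K\rangle$, a critical orbit, parametrized by the flow, is a complete geodesic. By (i), the zeros of $f$ are therefore simple. With (ii), this is (H1).

Between two consecutive critical points, $f''$ is monotone by (iii), so $|f'|$ is convex or concave. It is positive inside this interval and zero at both ends, so it is concave. This is (H2).

Let $a<b$ be consecutive zeros of $f$, let $c$ be the critical point between them, and let $\sigma$ be the reflection with axis $\{x=c\}$. The Killing field $\sigma_*K-K$ vanishes on the axis. It is therefore zero, because a non-trivial Killing field on a surface has isolated zeros. As $\sigma^*\nu=-\nu$, we get $x\circ\sigma=2c-x$ and $f(2c-x)=f(x)$. Thus $b=2c-a$ and $f'(b)=-f'(a)$, which is (H3).
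\end{proof}

\begin{lemma}\label{reeb}
Assume (v). If $C\neq0$, then $f(x(t))$ vanishes for at most one value of $t$.
\end{lemma}

\begin{proof}
The form $\langle K,\cdot\rangle$ defines and coorients the foliation $K^\perp$, and takes the constant value $C$ on $\dot\gamma$. So $\gamma$ crosses the leaves transversally, always in the same direction. The null orbits of $K$ are leaves; if $\gamma$ met them at two times, it would enter a band and then leave it. This is impossible, because the coorientation of a Reeb component points inwards along both boundary leaves, or outwards along both.
\end{proof}

\section{A positive solution of the Jacobi equation}\label{ode}

In this section $f$ is any smooth periodic function satisfying (H1)--(H3).

\begin{lemma}\label{G}
Let $c$ be a critical point of $f$, and let $I$ be the open interval bounded by the two neighboring critical points. The function
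\[
G=\frac{2\,(f-f(c))}{f'},\qquad G(c)=0,
\]
is smooth on $I$ and satisfies $G'\ge1$.
\end{lemma}

\begin{proof}
On each side of $c$ in $I$, the function $|f'|$ is positive, and concave by (H2). Hence $f''(c)\neq0$, and $G$ is smooth. As $f$ is strictly monotone on each side, $G(x)$ has the sign of $x-c$. The function
\[
(f')^2\,(G'-1)=(f')^2-2\,(f-f(c))\,f''
\]
vanishes at $c$, and its derivative is $-2(f-f(c))f'''=-G\,f'f'''$. By (H2), this derivative is $\le0$ to the left of $c$ and $\ge0$ to the right. So the function is non-negative on $I$.
\end{proof}

\begin{proposition}\label{positive}
Let $C>0$, and let $x(t)$ be a solution of \eqref{newton} on an open interval on which $f(x(t))$ vanishes at most once. Then \eqref{jacobi} has a solution with no zero on that interval.
\end{proposition}

\begin{proof}
If $\dot x$ has no zero, take $u=\dot x$. Otherwise we may suppose that $\dot x(0)=0$. Put $m=x(0)$, so that $f(m)=C^2>0$.

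If $f'(m)=0$, then $x(t)\equiv m$. By (H1), $m$ is a local maximum of $f$, so we can take $u=\cosh\bigl(t\sqrt{-f''(m)/2}\bigr)$.

If $f'(m)\ne0$, we may suppose that $f'(m)>0$, after reversing the $x$-axis. Let $a<b$ be the last two zeros of $f$ before $m$, and let $c$ be the critical point between them. By (H1),
\[
f<0\ \text{ on }\ ]a,b[\,,\qquad f'<0\ \text{ on }\ [a,c[\,,\qquad f'>0\ \text{ on }\ ]c,m].
\]
The function $G$ of Lemma~\ref{G} is thus defined and increasing on $[a,m]$. Put $\ell=G(b)>0$. By (H3), $G(a)=-\ell$.

\medskip
\noindent\textbf{The motion.}
The function $x(t)$ cannot exceed $m$, since $f>C^2$ just to the right of $m$. It cannot reach $a$, since it would also pass through $b$ and $f(x(t))$ would vanish twice. So $a<x(t)\le m$. As $f<C^2$ on $]a,m[$, the velocity $\dot x$ vanishes only when $x=m$, and then $\ddot x<0$. All critical points of $x(t)$ are therefore strict local maxima, so there is only one:
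\begin{equation}\label{sign}
t\,\dot x(t)<0\qquad\text{for }t\neq0 .
\end{equation}
The value $b$ is taken at most once. After reversing time if necessary, $x(t)>b$ for all $t\le0$.

\medskip
\noindent\textbf{The solution.}
Set
\[
u=G(x)+\varphi\,\dot x,\qquad
\varphi(t)=-\frac{\ell}{C}+\int_0^t\bigl(1-G'(x(s))\bigr)\,ds .
\]
Differentiating $Gf'=2(f-f(c))$ gives $(2-G')f'=Gf''$. Using $\ddot x=-\frac12f'$, we find
\[
\dot u=\dot x-\tfrac12\varphi f',\qquad
\ddot u=-\tfrac12(2-G')f'-\tfrac12\varphi f''\dot x=-\tfrac12f''u .
\]
So $u$ solves \eqref{jacobi}.

\medskip
\noindent\textbf{Its sign.}
By \eqref{sign} and $G'\ge1$, the product $\dot x(t)\int_0^t(1-G'(x(s)))\,ds$ is non-negative. Hence
\[
u\ \ge\ G(x)-\ell\,\frac{\dot x}{C}.
\]
When $x>b$, we have $G(x)>\ell$. Also $f(x)>0$, so $\dot x<C$ by \eqref{newton}. Thus $u>0$.

When $a<x\le b$, we have $G(x)>-\ell$. Also $t>0$ and $f(x)\le0$, so $\dot x\le-C$ by \eqref{newton} and \eqref{sign}. Thus $u>0$ again.
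\end{proof}

\section{Lorentzian tori without conjugate points}\label{concl}

\subsection{Proof of the theorems}

By Lemma~\ref{translate}, Theorem~\ref{main} is a special case of Theorem~\ref{general}.

\begin{proof}[Proof of Theorem~\ref{general}]
It suffices to work in $\widetilde T$. Let $Y$ be a Jacobi field with two zeros along a geodesic $\gamma$; we show that $Y=0$. The function $\langle Y,\dot\gamma\rangle$ is affine, hence zero. If $\gamma$ is null, this means that $Y=h\dot\gamma$ for some function $h$. The Jacobi equation then reads $\ddot h=0$, so $Y=0$.

Changing the sign of the metric preserves geodesics, Jacobi fields and $K^\perp$, and it replaces $f$ by $-f$. It therefore preserves the hypotheses, and we may suppose that $\gamma$ is unit spacelike. Then $Y=vN$, where $v$ solves \eqref{jacobi}.

This equation has a solution $u$ with no zero. If $C\neq0$, this follows from Lemma~\ref{reeb} and Proposition~\ref{positive}, applied with $|C|$. If $C=0$, the nowhere vanishing field $K$ is normal to $\gamma$, and we take $u=\dot x=\nu(K,\dot\gamma)$.

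The derivative of $v/u$ is $W/u^2$, where the Wronskian $W=\dot vu-v\dot u$ is constant. So $v/u$ is strictly monotone or constant. As it has two zeros, it vanishes identically.
\end{proof}

\begin{remark}
Theorem~\ref{general} also contains the version of Theorem~\ref{main} stated in \cite[\S4.3]{Me}. Besides (v) and (H2), that version assumes that $f$ has an axis of symmetry and two zeros per minimal period, both simple, and that $f'$ changes sign once in each band. By (H2), $|f'|$ is concave on each component of $\{f'\neq0\}$, so $f'$ has a simple zero at each endpoint. The components containing two consecutive zeros of $f$ must then share an endpoint, which gives (H1). The symmetry gives (H3) in one band, and periodicity gives it in the others.
\end{remark}

\subsection{Examples without the reflection symmetry}

Let $f$ be a smooth $2\pi$-periodic function which agrees with $\sin x$ on $[0,2\pi]$ outside a compact subset of $]0,\pi/2[$, and which satisfies $f'''\le0$ on $[0,\pi/2]$. Since the sine satisfies this inequality strictly on $]0,\pi/2[$, such functions form an infinite-dimensional convex set. By concavity $f'>0$ on $[0,\pi/2[$, so (H1)--(H3) hold. On $(\R/2\pi\Z)^2$ consider the smooth metric
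\[
f(x)\,dy^2+2\cos x\,dx\,dy-\frac{\sin^2x}{f(x)}\,dx^2,\qquad K=\partial_y .
\]
Its determinant is $-1$, so $x$ is the transverse coordinate. In a band, the leaves of $K^\perp$ are the graphs of the primitives of $-\cos x/f(x)$. These tend to $+\infty$ at both sides of the band, so (v) holds. By Theorem~\ref{general}, the metric has no conjugate points. Unless $f=\sin$, the function $f$ is not symmetric about $\pi/2$, and (iv) fails.

\end{document}
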